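\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bq}{{\mathbb Q}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\trans}{\mathit{trans}}

\begin{document}
\title[A short proof of the proportionality principle]
{A short proof of the proportionality principle for families of $\bq$-rank $1$ locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucher, Kim and Kim proved that the locally finite simplicial volume is proportional to the Riemannian volume for $\bq$-rank $1$ locally symmetric spaces covered by a product of $\br$-rank $1$ spaces, provided the comparison map is an isomorphism in top degree. We give a short proof which straightens no locally finite cycle and uses no uniform bound on the volume of simplices. For products of real hyperbolic spaces it needs no information on the comparison map, and it also computes the relative simplicial volume. The theorem of L\"oh and Sauer on amenable cusps follows by the same method.
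\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume $\|M\|$ of a closed manifold is a homotopy invariant, and yet, by the proportionality principle of Gromov and Thurston, its ratio to the Riemannian volume depends only on the Riemannian universal cover. For locally symmetric spaces this ratio has a cohomological expression. Throughout, a locally symmetric space is a connected complete manifold $M$ of finite volume and dimension $n$, whose universal cover $X$ is a symmetric space of noncompact type. We write $H$ for the isometry group of $X$, $G$ for its identity component, and $\omega$ both for the volume form of $X$ and for its class in $H^n_c(G,\br)$.

\begin{thm}[\cite{Gromov,Thurston,Bucher}]\label{thm:closed}
If $M$ is a closed locally symmetric space, then
$$\|M\|=\frac{\Vol(M)}{\|\omega\|_\infty}.$$
\end{thm}

The norm $\|\omega\|_\infty$ is finite by the work of Lafont and Schmidt \cite{LafontSchmidt}. When $M$ is open, one replaces $\|M\|$ by the locally finite simplicial volume $\|M\|_\lf$. The formula then fails in general, since $\|M\|_\lf=0$ in $\bq$-rank at least $3$ \cite{LSDegree}. L\"oh and Sauer showed that it survives when the cusps are amenable. Other proofs are in \cite{KimKuessner,BKK}, and we state the result in the form of \cite[Theorem 1.2]{BKK}.

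\begin{thm}[\cite{LSHilbert}]\label{thm:amenable}
Suppose that the locally symmetric space $M$ is the interior of a compact manifold $V$ all of whose boundary components have amenable fundamental group. Then
$$\|V,\partial V\|=\|M\|_\lf=\frac{\Vol(M)}{\|\omega\|_\infty}.$$
\end{thm}

Bucher, Kim and Kim went beyond amenable cusps with the following theorem, whose proof is our main purpose. Here $\br_\varepsilon$ denotes $\br$ with $H$ acting through the orientation character $\varepsilon:H\to\{\pm1\}$.

\begin{thm}[{\cite[Theorem 1.4]{BKK}}]\label{thm:main}
Let $M$ have $\bq$-rank $1$, and let $X$ be a product of $\br$-rank $1$ symmetric spaces. If the comparison map $H^n_{c,b}(H,\br_\varepsilon)\to H^n_c(H,\br_\varepsilon)$ is injective, then
$$\|M\|_\lf=\frac{\Vol(M)}{\|\omega\|_\infty}.$$
\end{thm}

In \cite{BKK} the map is assumed to be an isomorphism; we will not use surjectivity. For products of real hyperbolic spaces, the hypothesis is deduced there from \cite{BBI} and a K\"unneth formula. Our argument bypasses it and gives a little more.

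\begin{co}\label{co:hyp}
Let $M$ have $\bq$-rank $1$, and let $V$ be a compact manifold with interior $M$. Suppose that $X$ is a product of $\br$-rank $1$ symmetric spaces, each of which has an orientation reversing isometry. Then
$$\|V,\partial V\|=\|M\|_\lf=\frac{\Vol(M)}{\|\omega\|_\infty}.$$
\end{co}

The factors may be real hyperbolic spaces, or complex hyperbolic spaces of odd complex dimension. For real hyperbolic factors the second equality is \cite[Corollary 1.5]{BKK}. We do not know whether the hypothesis of Theorem \ref{thm:main} can always be dropped. Comparison maps of simple Lie groups need not be injective, as Kupers, Rudenko and Sierra have shown for $\mathrm{SL}_3(\mathbb C)$ in degree $5$ \cite{KRS}.

\subsection*{On the proofs}
We construct one fundamental cycle $c_0$ of finite norm on which every bounded invariant cocycle $f$ representing $\omega$ takes the value $\Vol(M)$. The upper bound for $\|M\|_\lf$ then follows from the Hahn--Banach theorem.

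For the lower bound we need $f(c)=\Vol(M)$ for every other fundamental cycle $c$ of finite norm. In \cite{BKK} this rests on two results of \cite{KimKim}: locally finite cycles can be straightened in $\bq$-rank $1$, and top dimensional geodesic simplices in a product of $\br$-rank $1$ spaces have uniformly bounded volume. We use neither, and instead compare $c$ with $c_0$. The two values agree as soon as $f$ has a bounded primitive over each cusp. A cusp group has amenable image in some factor of $G$, and an invariant mean produces the primitive if $f$ vanishes on the slices where the corresponding coordinate is constant. Inclusion--exclusion over the factors makes $f$ vanish on all such slices. It does not change the class of $f$, because the slices have dimension less than $n$. Injectivity is used once, to see that it does not change $f(c)$ either.

Several ingredients are borrowed. The cycle $c_0$ is a discrete form of Thurston's smearing, as in \cite{BP,LSDegree,FP}. The upper bound is known from \cite{LSDegree}, and our proof of it is a simplification of the transfer argument of \cite[Section 5]{BKK}, with a net in place of the map adapted to the cusps. Lemma \ref{lemma:primitive} is a cochain version of the fact that bounded cohomology ignores amenable factors \cite{Gromov,Monod}, which is combined with a dimension count, for another purpose, in \cite{BG}. Reflections are used to kill equivariant cochains in \cite{BBI}. Proposition \ref{prop:relative} is a variant of the averaging behind Gromov's equivalence theorem \cite{Gromov,BBFIPP}.

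The results we quote are the standard description of continuous cohomology (Section \ref{sec:cont}), the existence of cocompact lattices, and the description of the cusps in $\bq$-rank $1$ (Section \ref{sec:product}). Theorem \ref{thm:closed} is not used.

\subsection*{Structure of the paper}
Sections \ref{sec:lf} and \ref{sec:cont} fix notation. The cycle $c_0$ and the upper bound are in Section \ref{sec:transfer}, and the bounded primitives in Section \ref{sec:cusps}. Theorem \ref{thm:main} is proved in Section \ref{sec:product}. Section \ref{sec:relative}, which is not needed for that theorem, treats the relative simplicial volume and proves Theorem \ref{thm:amenable} and Corollary \ref{co:hyp}.

\section{Locally finite and relative homology}\label{sec:lf}

Let $M$ be a connected oriented $n$-manifold. A possibly infinite real singular chain $c=\sum a_\sigma\sigma$ is \emph{locally finite} if each compact set meets only finitely many of its simplices. Its norm is $\|c\|_1=\sum|a_\sigma|$. The locally finite homology in degree $n$ is spanned by the fundamental class $[M]$, so a locally finite $n$-cycle has a degree, defined by $[c]=\deg(c)[M]$. If the simplices of $c$ are Lipschitz, then $\int_c\alpha=\deg(c)\int_M\alpha$ for every compactly supported $n$-form $\alpha$. A \emph{fundamental cycle} is a locally finite cycle of degree $1$, and $\|M\|_\lf$ is the infimum of the norms of fundamental cycles.

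A singular cochain has \emph{compact support} if it vanishes on all simplices that miss some compact set. We will use two facts.
\begin{enumerate}[(A)]
\item An $n$-cocycle with compact support takes the same value on all fundamental cycles.
\item If $\beta$ is a bounded $(n-1)$-cochain, then $\delta\beta$ vanishes on every locally finite cycle of finite norm.
\end{enumerate}
Both follow from the identity $\delta F(w)=F(\partial w)$. The sums involved are finite in (A) and absolutely convergent in (B).

If $M$ is the interior of a compact manifold $V$, then $\|V,\partial V\|$ is the infimum of the norms of relative fundamental cycles. Let $V_0\subset M$ be the copy of $V$ left after removing an open collar. Given a fundamental cycle of $M$, keep the simplices that meet $V_0$ and apply the retraction $M\to V_0$ that collapses the collar. The result is a relative fundamental cycle of $V_0$, so
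\begin{equation}\label{eq:rel}
\|V,\partial V\|\le\|M\|_\lf .
\end{equation}

Both simplicial volumes are multiplicative under finite covers, which also defines them for nonorientable manifolds. The hypotheses of our theorems pass to finite covers. We therefore assume from now on that $M=\Gamma\backslash X$ with $\Gamma<G$, and denote the covering map by $\pi:X\to M$.

\section{Continuous cohomology}\label{sec:cont}

A \emph{$q$-cochain on $X$} is a real function of tuples $x=(x_0,\dots,x_q)\in X^{q+1}$, and $\delta$ is the homogeneous coboundary. We regard a $\Gamma$-invariant cochain as a singular cochain on $M$, by evaluating it on the vertices of a lifted simplex. For any map $r:X\to X$, set
$$h_rf(x_0,\dots,x_{q-1})=\sum_{j=0}^{q-1}(-1)^jf(rx_0,\dots,rx_j,x_j,\dots,x_{q-1}).$$
If $f$ is a $q$-cocycle, the usual subdivision of a prism gives
\begin{equation}\label{eq:prism}
f-r^*f=\delta h_rf,\qquad \|h_rf\|_\infty\le q\|f\|_\infty .
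\end{equation}

The continuous $G$-invariant cochains on $X$ compute $H^*_c(G,\br)$, and the bounded ones among them compute $H^*_{c,b}(G,\br)$, with their seminorms. Call a cochain \emph{equivariant} if $h^*f=\varepsilon(h)f$ for all $h\in H$. The equivariant cochains compute $H^*_c(H,\br_\varepsilon)$ and $H^*_{c,b}(H,\br_\varepsilon)$ in the same way, and the comparison map is induced by inclusion. See \cite[Chapter III]{Guichardet} and \cite[Corollary 7.4.10]{Monod}.

Let $[x]$ be the geodesic simplex with vertices $x$. By the van Est theorem, in the form given by Dupont \cite{Dupont}, integration over geodesic simplices identifies the $G$-invariant $q$-forms on $X$ with $H^q_c(G,\br)$. Thus $H^q_c(G,\br)=0$ for $q>\dim X$, and $H^n_c(G,\br)$ is spanned by the class $\omega$ of
$$\Theta(x)=\int_{[x]}\omega .$$
A \emph{volume cocycle} is a continuous $G$-invariant cocycle in this class. By definition, $\|\omega\|_\infty$ is the infimum of the sup norms of volume cocycles.

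Averaging $\varepsilon(h)h^*f$ over the finite group $H/G$ projects the $G$-invariant cochains onto the equivariant ones. This projection commutes with $\delta$, fixes $\Theta$ and does not increase norms. Hence $\|\omega\|_\infty$ can be computed on equivariant volume cocycles, and any two of these define the same class in $H^n_c(H,\br_\varepsilon)$.

Finally, $G$ contains a torsion free cocompact lattice $\Lambda$ \cite{Borel}. Take a fundamental cycle of $\Lambda\backslash X$, lift its simplices and record their vertices. This gives a finite linear combination of $(n+1)$-tuples on which $\Theta$ takes the value $\Vol(\Lambda\backslash X)$. Rescaling it, we obtain $z=\sum_ja_jx^j$ with
\begin{equation}\label{eq:z}
\Theta(z)=\Vol(M),\qquad \delta u(z)=0\ \text{ for every $G$-invariant cochain $u$.}
\end{equation}
Since $H^n_c(G,\br)$ is a line, a continuous $G$-invariant $n$-cocycle $f$ is a volume cocycle if and only if $f(z)=\Vol(M)$. In particular $\|\omega\|_\infty>0$.

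\section{The transfer map}\label{sec:transfer}

Nothing is assumed on the ends of $M$ in this section.

\subsection{Transfer and a reference cycle}
Call a cochain on $X$ \emph{moderate} if it is Borel, $\Gamma$-invariant, and bounded on the tuples of diameter at most $R$ for every $R$. Let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. The transfer of a moderate cochain is the $G$-invariant cochain
$$\trans(F)(x)=\int_{\Gamma\backslash G}F(gx)\,d\mu(g).$$
The transfer commutes with $\delta$ and fixes $G$-invariant cochains.

Let $S\subset X$ be the preimage of a maximal $1$-separated subset of $M$. It meets each compact set in a finite set. Let $p:X\to S$ be a $\Gamma$-equivariant Borel map sending each point to a nearest point of $S$. Then $p$ moves points by at most $1$. It is locally constant at every point outside the bisectors of pairs of points of $S$, hence almost everywhere. For a singular cochain $F$ on $M$, put $p^*F(x)=F(\pi\circ[p(x)])$. This operation commutes with $\delta$, and it is the usual pullback when $F$ comes from a cochain on $X$.

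\begin{Prop}\label{prop:c0}
There is a fundamental cycle $c_0$ of $M$, of finite norm, such that
\begin{enumerate}[(i)]
\item $F(c_0)=\trans(p^*F)(z)$ for every singular $n$-cochain $F$ with $p^*F$ moderate;
\item $f(c_0)=\Vol(M)$ for every bounded volume cocycle $f$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $c_0$ be the chain in which a singular simplex $\sigma$ has coefficient
$$\sum_j a_j\,\mu\{\Gamma g\mid \pi\circ[p(gx^j)]=\sigma\}.$$
Then $\|c_0\|_1\le\sum|a_j|$, and (i) holds by construction. The simplices $[p(gx^j)]$ have vertices in $S$ and uniformly bounded diameter, so $c_0$ is locally finite. If $u$ is the indicator function of a singular $(n-1)$-simplex, then $\delta u(c_0)=\delta\,\trans(p^*u)(z)=0$ by (i) and \eqref{eq:z}. So $c_0$ is a cycle.

If $F$ is a moderate $n$-cocycle on $X$, then $p^*F$ and $h_pF$ are moderate, and $F-p^*F=\delta h_pF$ by \eqref{eq:prism}. Therefore (i) and \eqref{eq:z} give
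\begin{equation}\label{eq:c0}
F(c_0)=\trans(F)(z).
\end{equation}
This proves (ii).

To compute the degree, take a smooth compactly supported function $\varphi$ on $M$ with mean value $1$, and let $F(x)=\int_{[x]}(\varphi\circ\pi)\,\omega$. This cocycle is moderate: it is continuous, and on tuples of diameter at most $R$ its support is compact modulo $\Gamma$. For each $y\in X$, the map $\Gamma g\mapsto\pi(gy)$ pushes $\mu$ to the normalized volume of $M$, so $\int\varphi(\pi(gy))\,d\mu(g)=1$. Hence $\trans(F)=\Theta$, and \eqref{eq:c0} gives
$$\deg(c_0)\Vol(M)=\int_{c_0}\varphi\,\omega=F(c_0)=\Theta(z)=\Vol(M).\qedhere$$
\end{proof}

\subsection{The upper bound}

\begin{Prop}\label{prop:upper}
Every locally symmetric space satisfies
$$\|M\|_\lf\le\frac{\Vol(M)}{\|\omega\|_\infty}.$$
\end{Prop}

\begin{proof}
We may assume $\|M\|_\lf>0$. The locally finite $n$-cycles of finite norm form a subspace of the space of $\ell^1$-chains. On it, the functional $\Vol(M)\deg$ has norm $\Vol(M)/\|M\|_\lf$. By the Hahn--Banach theorem, it extends to a singular cochain $F$ with this sup norm. Boundaries have degree $0$, so $F$ is a cocycle.

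The $G$-invariant cocycle $f=\trans(p^*F)$ is continuous by dominated convergence, since $p$ is locally constant almost everywhere. Moreover $f(z)=F(c_0)=\Vol(M)$, so $f$ is a volume cocycle. Thus $\|\omega\|_\infty\le\|f\|_\infty\le\Vol(M)/\|M\|_\lf$.
\end{proof}

\section{Cusps and bounded primitives}\label{sec:cusps}

Let $X=Y\times Z$ be a Riemannian splitting, where $Z$ may be a point, and let $G=G_Y\times G_Z$ be the corresponding splitting of $G$. We call the sets $\{y\}\times Z$ \emph{slices}. A cochain \emph{vanishes on the slices} if it vanishes on each tuple contained in a single slice.

\begin{lemma}\label{lemma:primitive}
Let $A<G_Y$ be a closed amenable subgroup, and let $f$ be a bounded continuous $G$-invariant $n$-cocycle which vanishes on the slices. Then $f=\delta b$ for an $(A\times G_Z)$-invariant cochain $b$ with $\|b\|_\infty\le n\|f\|_\infty$.
\end{lemma}

\begin{proof}
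For $y\in Y$, let $r_y:X\to X$ replace the $Y$-coordinate by $y$, and put $b_y=h_{r_y}f$. Since $r_y^*f=0$, formula \eqref{eq:prism} gives $f=\delta b_y$ and $\|b_y\|_\infty\le n\|f\|_\infty$. The value $b_y(x)$ is continuous in $y$, and $b_{ay}(gx)=b_y(x)$ for $g=(a,g')\in A\times G_Z$. Fix $o\in Y$ and a left invariant mean $m$ on the bounded continuous functions on $A$. Then $b(x)=m\big(a\mapsto b_{ao}(x)\big)$ has the required properties.
\end{proof}

Fix a compact set $K\subset M$, and call the components of $M\setminus K$ \emph{cusps}. Each cusp has the form $\Gamma_B\backslash B$, where $B$ is a component of its preimage and $\Gamma_B<\Gamma$ is the stabilizer of $B$. We say that a bounded volume cocycle $f$ is \emph{cuspidal} if for each cusp there is a splitting $X=Y\times Z$ such that
\begin{enumerate}[(a)]
\item the image of $\Gamma_B$ in $G_Y$ lies in a closed amenable subgroup $A$;
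\item $f$ vanishes on the slices.
\end{enumerate}
Condition (a) does not depend on the choice of $B$ above the cusp.

\begin{Prop}\label{prop:cuspidal}
If $f$ is cuspidal, then $f(c)=\Vol(M)$ for every fundamental cycle $c$ of finite norm.
\end{Prop}

\begin{proof}
For each cusp, Lemma \ref{lemma:primitive} gives a $\Gamma_B$-invariant primitive of $f$, hence a singular primitive on the cusp, of norm at most $n\|f\|_\infty$. Extend these primitives by zero on the simplices that meet $K$. We get a bounded singular cochain $\beta$ on $M$ such that $f-\delta\beta$ vanishes on all simplices missing $K$. By (B), (A), (B) and Proposition \ref{prop:c0},
$$f(c)=(f-\delta\beta)(c)=(f-\delta\beta)(c_0)=f(c_0)=\Vol(M).\qedhere$$
\end{proof}

\section{Products of $\br$-rank $1$ symmetric spaces}\label{sec:product}

Suppose that $M$ has $\bq$-rank $1$ and that $X=X_1\times\dots\times X_k$ with each $X_i$ of $\br$-rank $1$. Write $G=G_1\times\dots\times G_k$ and $Z_i=\prod_{j\ne i}X_j$.

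By reduction theory, $K$ can be chosen so that every component $B$ of $\pi^{-1}(M\setminus K)$ is a horoball; see \cite{BorelJi,Leuzinger}, and \cite{GR} for lattices in groups of $\br$-rank $1$. We only need that $\Gamma_B$ fixes a point at infinity of $X$, the center of $B$. A ray towards this point has a nonconstant projection to some $X_i$, and the image of $\Gamma_B$ in $G_i$ fixes the endpoint of the projected ray. The stabilizer of that endpoint is a minimal parabolic subgroup of $G_i$. It is a compact extension of a solvable group, hence amenable. So for each cusp, one of the splittings $X=X_i\times Z_i$ satisfies (a).

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a continuous $G$-invariant cochain $f$, let $e_if$ be its pullback under the map $X\to X$ that replaces the $i$-th coordinate by a point $y\in X_i$. As $G_i$ is transitive on $X_i$, this does not depend on $y$, and $e_if$ is again $G$-invariant. The operators $e_i$ are commuting idempotents, and they commute with $\delta$. They are permuted by $H$, since isometries permute the factors of $X$. Hence
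$$T=(1-e_1)\cdots(1-e_k)$$
preserves equivariance and boundedness, and $e_iT=0$ for all $i$.

If $f$ is an $n$-cocycle, then $e_if$ is pulled back from a continuous invariant $n$-cocycle on $Z_i$. Its class is zero by the van Est theorem, because $\dim Z_i<n$. So each $1-e_i$, and therefore $T$, sends volume cocycles to volume cocycles.

Now let $f$ be a bounded equivariant volume cocycle. Then $Tf$ is another one, and it is cuspidal because $e_iTf=0$ for all $i$. Since the comparison map is injective, $f-Tf$ is the coboundary of a bounded equivariant cochain, which is in particular $\Gamma$-invariant. For every fundamental cycle $c$ of finite norm, (B) and Proposition \ref{prop:cuspidal} give
$$\Vol(M)=Tf(c)=f(c)\le\|f\|_\infty\|c\|_1 .$$
Taking the infimum over $f$ and $c$, we get $\|M\|_\lf\ge\Vol(M)/\|\omega\|_\infty$. The reverse inequality is Proposition \ref{prop:upper}.
\end{proof}

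If $X_i$ has an orientation reversing isometry, then by homogeneity it has one fixing any given $y\in X_i$. Its product with the identity of $Z_i$ reverses the orientation of $X$ and fixes $\{y\}\times Z_i$ pointwise. Every equivariant cochain therefore vanishes on these slices. So under the assumptions of Corollary \ref{co:hyp} we have $Tf=f$, and the proof above computes $\|M\|_\lf$ without the comparison map.

\section{Relative simplicial volume}\label{sec:relative}

We return to an arbitrary locally symmetric space $M$, and assume that it is the interior of a compact manifold $V$. To bound $\|V,\partial V\|$ from below, we must give $f$ compact support without increasing its norm. For this we carry out the averaging of Lemma \ref{lemma:primitive} independently on the different components $B$.

\begin{Prop}\label{prop:relative}
If $f$ is cuspidal, then $\Vol(M)\le\|f\|_\infty\|V,\partial V\|$.
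\end{Prop}

\begin{proof}
For each component $B$ of $\pi^{-1}(M\setminus K)$, let $X=Y_B\times Z_B$ be the splitting chosen for the cusp $\pi(B)$. Fix one component $B_0$ above each cusp. By Reiter's condition \cite{Paterson}, the corresponding group $A$ carries a sequence of probability measures that are asymptotically left invariant in total variation. Push them to $Y_{B_0}$ by an orbit map, and translate them by representatives of $\Gamma/\Gamma_{B_0}$. This gives probability measures $\nu^l_B$ on $Y_B$ such that
\begin{equation}\label{eq:reiter}
\lim_{l\to\infty}\|\gamma\nu^l_B-\nu^l_{\gamma B}\|=0\qquad\text{for all $\gamma\in\Gamma$ and all $B$.}
\end{equation}

For $y=(y_B)\in\prod_BY_B$, let $r_y:X\to X$ be the identity on $\pi^{-1}(K)$ and replace the $Y_B$-coordinate by $y_B$ on each $B$. By \eqref{eq:prism} and (b), the cocycle $f-\delta h_{r_y}f=r_y^*f$ has norm at most $\|f\|_\infty$ and vanishes on every $B^{n+1}$. These two properties are preserved by averages and pointwise limits. They therefore hold for $f'=f-\delta b$, where
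$$b(x)=\lim_l\int h_{r_y}f(x)\;d\Big(\bigotimes_B\nu^l_B\Big)(y)$$
and the limit is taken along a fixed nonprincipal ultrafilter.

The integrand is bounded by $n\|f\|_\infty$, and for fixed $x$ it is a continuous function of at most $n$ of the coordinates $y_B$. It is unchanged if we replace $(x,y)$ by $(\gamma x,\gamma y)$, where $(\gamma y)_{\gamma B}=\gamma y_B$. So \eqref{eq:reiter} shows that the bounded cochain $b$ is $\Gamma$-invariant. Thus $f'$ is a singular cocycle on $M$ that vanishes on the simplices missing $K$, and $f'(c_0)=f(c_0)=\Vol(M)$ by (B).

Choose the collar so thin that $K$ lies in the interior of $V_0$. A relative fundamental cycle $w$ of $V_0$ extends to a fundamental cycle of $M$ by adding prisms over $\partial w$ in the collar, and $f'$ vanishes on these. By (A), $\Vol(M)=f'(w)\le\|f\|_\infty\|w\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable} and Corollary \ref{co:hyp}]
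In both cases $\|\omega\|_\infty$ is the infimum of the norms of cuspidal cocycles. For the corollary, we saw at the end of Section \ref{sec:product} that every bounded equivariant volume cocycle is cuspidal.

For the theorem, let $K$ be the complement of an open collar of $\partial V$, and take $Y=X$. Each $\Gamma_B$ is a quotient of the fundamental group of a boundary component, hence a discrete amenable subgroup of $G$. The slices are points, so every bounded alternating volume cocycle is cuspidal. These cocycles compute $\|\omega\|_\infty$, since alternation induces the identity in cohomology and does not increase norms.

Proposition \ref{prop:relative}, inequality \eqref{eq:rel} and Proposition \ref{prop:upper} now give
$$\frac{\Vol(M)}{\|\omega\|_\infty}\le\|V,\partial V\|\le\|M\|_\lf\le\frac{\Vol(M)}{\|\omega\|_\infty}.\qedhere$$
\end{proof}

\begin{remark}
In the setting of Section \ref{sec:product}, $Tf$ is cuspidal for every bounded volume cocycle $f$, and $\|Tf\|_\infty\le2^k\|f\|_\infty$. Without any hypothesis on the comparison map, we therefore have
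$$2^{-k}\,\frac{\Vol(M)}{\|\omega\|_\infty}\le\|V,\partial V\|\le\|M\|_\lf\le\frac{\Vol(M)}{\|\omega\|_\infty}.$$
As $\|\omega\|_\infty$ is finite, this recovers the positivity theorem of \cite{KimKim}.
\end{remark}

\end{document}
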